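\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\wt}{wt}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem*}{Problem}

\title{Sharp Thresholds for Online and Offline Color Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of color refinement depends on the order in which color classes are split.
Anders, Schweitzer and Wetzels [ICALP 2021] proved that every deterministic online
strategy loses a factor $\Omega(\log n)$ against the best order. Their graphs have
vertices of almost linear degree.

We determine this factor, including its leading constant, for every degree bound.
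On uncolored graphs with $n$ vertices and maximum degree $\Delta\ge3$, the optimal
competitive ratio is $\frac{\Delta}{4(\Delta+1)}\log_2 n$, up to an additive
$O(\log\log n)$. A deterministic strategy attains this bound, and no randomized
strategy beats it. In particular, the ratio is asymptotic to $\frac3{16}\log_2 n$ on
subcubic graphs and to $\frac14\log_2 n$ in general.

We also show that the same threshold governs the offline problem. Unless
$\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm achieves a smaller leading
constant, even though it may inspect the whole graph.
\end{abstract}

\section{Introduction}

Color refinement, or the 1-dimensional Weisfeiler-Leman algorithm, computes the
coarsest equitable partition of a graph. It runs in the inner loop of practical
isomorphism solvers~\cite{MP}, and it is used to build graph kernels~\cite{SSLMB} and
to shrink linear programs~\cite{GKMS}. The algorithm repeatedly splits a color class
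according to the number of neighbors its vertices have in another class. The outcome
does not depend on the order of these splits, but the amount of work does.

The worst case is understood up to constant factors. With Hopcroft's smaller-half
rule~\cite{Hop}, a graph with $n$ vertices and $m$ edges is refined at cost
$O(m\log n)$~\cite{CC,PT}. Berkholz, Bonsma and Grohe~\cite{BBG} constructed graphs on
which every order of splits costs $\Omega(m\log n)$. Groote, Martens and de
Vink~\cite{GMV} proved a similar bound for deterministic transition systems with two
actions. Such bounds do not say how far an algorithm is from the best order for the
graph at hand.

Anders, Schweitzer and Wetzels~\cite{ASW} introduced an online model to address this
question. Their main theorem provides, for every deterministic strategy, uncolored
graphs on which the strategy exceeds the optimum by a factor $\Omega(\log n)$. They
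also showed that approximating the optimum within $o(\log n)$ is $\mathsf{NP}$-hard
for graphs with an initial coloring.

Several questions remain. The theorem matches Hopcroft's rule only up to an
unspecified constant. It does not treat randomized strategies, and its graphs have
vertices of degree $\Omega(n/\log n)$. Moreover, the hardness proof uses colorings
under which the optimum can be far smaller than $m$, so it does not rule out a good
approximation for uncolored graphs.

\textbf{Contribution.} We answer these questions by identifying a single threshold.
Throughout the paper logarithms are binary, and
\[
  \gamma_\Delta=\frac{\Delta}{4(\Delta+1)} .
\]
First, we prove that on uncolored graphs of maximum degree $\Delta\ge 3$ the optimal
competitive ratio lies between $\gamma_\Delta\log n-O(\log\log n)$ and
$\gamma_\Delta\log n+3$ (Theorem~\ref{thm:online}). Here $\Delta$ may depend on $n$.
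The upper bound is achieved by one deterministic strategy, which costs at most
$\frac12m\log n+5m$ on every graph. The lower bound holds for randomized strategies,
even if they see the outcome of every possible next split and receive
polylogarithmically many bits of advice.

Second, we prove that for all fixed $\Delta\ge3$ and $\delta>0$ it is
$\mathsf{NP}$-hard to approximate the optimum within $(\gamma_\Delta-\delta)\log n$ on
the same graphs (Theorem~\ref{thm:offline}). Our online strategy is therefore also an
asymptotically optimal approximation algorithm.

All of these statements concern the cost model of~\cite{BBG,ASW}. We do not determine
the additive term between the two bounds of Theorem~\ref{thm:online}.
Appendix~\ref{app:colored} shows that the uncolored start cannot be dropped from the
upper bound: with an arbitrary initial coloring the optimal ratio is $\Theta(n^2)$.

\textbf{Techniques.} Our strategy applies the smaller-half rule to sets of edges.
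Keeping neighbor counts for unions of classes goes back to Paige and Tarjan~\cite{PT},
and Valmari and Lehtinen~\cite{VL} maintain a partition of the transitions of an
automaton. The entropy estimate that we use is standard, see~\cite{McI,SKKMH}.

The lower bounds combine the level-by-level halving scheme of~\cite{BBG}, the dead ends
of~\cite{ASW}, and Grohe's simulation of monotone circuits by color
refinement~\cite{Gro}. Two new features yield the exact constant. Almost all edges lie
in \emph{channels}, which cost half of their edges at every level, but only one edge
per vertex once both of their ends are known. In addition, a single circuit decides
when a bypass to these ends opens. The choice of this circuit is the only difference
between the online and the offline bound, apart from which of its inputs are dead ends.

\section{Color Refinement}

Graphs are finite, simple and undirected, and $[k]=\{1,\dots,k\}$. For a graph
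$G=(V,E)$ let $d_C(v)$ be the number of neighbors of $v$ in $C\subseteq V$. We view a
coloring as a partition of $V$ into \emph{classes} and call a union of classes
\emph{closed}. A partition \emph{refines} another one if each of its classes lies in a
class of the other. It is \emph{equitable} if $d_C$ is constant on every class for
every closed set $C$.

A \emph{step} is a pair $(C,X)$ of closed sets. It splits every class in $X$ according
to the values of $d_C$, and it is \emph{productive} if this changes the partition. Its
cost is
\[
  \cost(C,X)=\sum_{v\in X}d_C(v).
\]
This is the measure defined in~\cite{BBG} and adopted in~\cite{ASW}. It counts the edges
between $C$ and $X$, those inside $C\cap X$ twice. (In~\cite{BBG} one may split with
respect to all classes in $C$ at once. This can be simulated by steps of the same total
cost.)

A \emph{run} is a sequence of steps that starts with the partition $\{V\}$ and ends as
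soon as the partition is equitable. We write $\opt(G)$ for the least cost of a run.
Regular graphs need no step and are excluded from now on. On all other graphs the first
productive step is $(V,V)$, so $\opt(G)\ge2m$. We use three immediate facts.
\begin{enumerate}[label=(F\arabic*)]
\item If an equitable partition refines the current partition, then it still does so
after any step. Hence all runs end in the same partition $\pi^\infty$.
\item If $Z$ is closed in an equitable partition, then so is $\{v: d_Z(v)=j\}$ for
every $j$.
\item Suppose that $G$ is an edge-disjoint union of subgraphs with closed vertex sets. If
the partition is equitable on each of them, then it is equitable on $G$.
\end{enumerate}

\subsection{Online Model}

We recall the model of~\cite{ASW}. The \emph{partial quotient graph} of a colored graph
has one vertex for every set of colors, labeled with the size of the corresponding
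closed set. It has an arc from $X$ to $C$ whenever $d_C$ is constant on $X$, labeled
with this constant. A \emph{strategy} $W$ chooses the next step as a function of the
partial quotient graphs seen so far. We name a new color by the old color and the
neighbor count, so a strategy can follow a closed set through later steps. Strategies
are required to terminate, and $\cost(W,G)$ is the cost of the resulting run.

Let $\rho_\Delta(n)$ be the minimum over all $W$ of $\max_G\cost(W,G)/\opt(G)$, where
$G$ ranges over the graphs with at most $n$ vertices and maximum degree at most
$\Delta$. A \emph{randomized} strategy is a probability distribution over strategies. We
define $\rho^{\mathrm{rand}}_\Delta(n)$ in the same way using the expected cost.

Our lower bound allows more. An \emph{informed} strategy sees the color of every vertex
$v$ and the number $d_C(v)$ for every class $C$. This determines the partial quotient
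graph, as well as the cost and the outcome of every available step. A \emph{portfolio} is
a set of informed strategies, and its cost on $G$ is that of its cheapest member. A
portfolio of size $2^b$ thus models $b$ bits of advice about $G$.

\section{Graph Gadgets}

A \emph{wire} is an ordered pair $\alpha=(\alpha^0,\alpha^1)$ of vertices, called its
0-vertex and its 1-vertex. In a given partition, the wire is \emph{on} if both vertices
are singleton classes, and \emph{off} if together they form a class. We connect wires in
four ways.

\textbf{Links.} A link between $\alpha$ and $\omega$ consists of the edges
$\alpha^0\omega^0$ and $\alpha^1\omega^1$.

\textbf{And gadgets.} The And gadget~\cite{CFI} with inputs $\alpha,\beta$ and output
$\omega$ has four \emph{inner} vertices $c_{ij}$, where $i,j\in\{0,1\}$. The vertex
$c_{ij}$ is adjacent to $\alpha^i$, $\beta^j$ and $\omega^{i\oplus j}$.

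\textbf{Unidirectional gadgets.} The unidirectional gadget~\cite{Gro,ASW} from $\alpha$
to the output $\omega$ has two auxiliary wires $\alpha',\alpha''$. Both are linked to
$\alpha$, and they are the inputs of an And gadget with output $\omega$.

\textbf{Switches.} A switch from $\alpha$ to $\omega$ has four inner vertices $c_{ij}$
and is either \emph{live} or \emph{dead}. The vertex $c_{ij}$ is adjacent to $\alpha^i$.
It is also adjacent to $\omega^i$ if the switch is live, and to $\omega^j$ if it is
dead. Dead switches play the role of the dead ends in~\cite{ASW}.

If each input and output of a gadget is on or off, we define the \emph{induced
partition} of the gadget as follows. Auxiliary wires take the state of $\alpha$. The
inner vertices of an And gadget are classified by their neighbors in those wires that
are on. The inner vertices of a switch are classified by $i$ if $\alpha$ is on, and form
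one class otherwise. Turning more wires on refines the induced partition.

\begin{lemma}\label{lem:gadgets}
The induced partition is equitable on
\begin{itemize}[nosep]
\item a link, if both wires have the same state;
\item an And gadget, if the number of wires that are on is not two;
\item a unidirectional gadget, if $\alpha$ is off or $\omega$ is on;
\item a switch, if $\omega$ is on precisely when $\alpha$ is on and the switch is live.
\end{itemize}
If both wires of a switch are off, then the number of neighbors of each vertex in each
class is the same in the live and in the dead version.
\end{lemma}

\begin{proof}
The claim for links is clear, and so is the claim for And gadgets with zero or three
wires on. If exactly one wire is on, there are two inner classes. Each is completely
joined to one vertex of that wire and perfectly matched to each of the other two wires.
In a unidirectional gadget, the hypothesis makes the number of wires that are on at its
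And gadget zero, one or three.

In a switch with $\alpha$ on, the inner class $\{c_{i0},c_{i1}\}$ is completely joined
to $\alpha^i$. It is completely joined to $\omega^i$ in the live case and perfectly
matched to $\omega$ in the dead case. With both wires off, in either version each inner
vertex has one neighbor in each wire, and each wire vertex has two inner neighbors.
\end{proof}

\textbf{Removing colors and large degrees.} Let $K$ be a graph with a coloring
$\tau\colon V(K)\to[T]$, whose colors we call \emph{types}. Assume that no vertex has
more than two neighbors of the same type. We replace every vertex $v$ by a tree $L_v$
consisting of
\begin{itemize}[nosep]
\item a path $s_0\dots s_T$;
\item for every $0\le j\le T$, a path of length two from $s_j$ to a vertex called
\emph{port $j$} of $v$;
\item a \emph{tail}, that is, a path of $\tau(v)+2$ new vertices hanging from $s_0$;
\item one leaf attached to $s_T$.
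\end{itemize}
For every edge $vv'$ of $K$ we join port $\tau(v')$ of $v$ to port $\tau(v)$ of $v'$.
The resulting uncolored graph $L$ has maximum degree three and $O(T\,|V(K)|)$ vertices.
Every port $0$ is a leaf of $L$.

Corresponding vertices of $L_v$ and $L_{v'}$ have the same \emph{position} if
$\tau(v)=\tau(v')$. Let $\Pi$ be a partition of $K$ that refines the types. In its
\emph{lift}, a vertex of $L_v$ and a vertex of $L_{v'}$ share a class if they have the
same position and $v,v'$ share a class of $\Pi$.

\begin{lemma}\label{lem:lift}
The equitable partitions of $L$ are exactly the lifts of the equitable partitions of $K$
that refine the types.
\end{lemma}

\begin{proof}
Every lift is equitable on the edges inside the trees $L_v$. Let $P$ be a class of $\Pi$
of type $j$. Then port $j$ of $v$ has exactly $d_P(v)$ neighbors among the ports
$\tau(v)$ of the vertices in $P$. So the lift is equitable if and only if $\Pi$ is.

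It remains to see that every equitable partition of $L$ is a lift. We first show, using
(F2), that each position is a closed set. The free ends of the tails are the only leaves
that are followed by two vertices of degree two. Walking along the tails up to the first
vertex of degree three identifies the vertices $s_0$ of each type, and then the tail
positions of that type. Each $s_j$ has two further neighbors, and their degrees differ:
the one leading to the port has degree two, and the other has degree three or one.
Continuing the walk identifies all positions.

The edges between two positions that are adjacent in $L_v$ form a perfect matching. By
(F2) this matching maps classes to classes. Hence all positions of one type induce the
same partition of the vertices of $K$ of that type.
\end{proof}

\textbf{Channels.} Let $\Delta\ge3$ and $r\ge1$. A \emph{channel} consists of two
complete $(\Delta-1)$-ary trees of height $r$, whose leaves are joined by a
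$(\Delta-1)$-regular bipartite graph. The two roots are its \emph{ends}. The levels of
the trees form \emph{layers} $0,\dots,2r+1$, numbered from one end to the other, and
consecutive layers are joined by biregular graphs. The ends have degree $\Delta-1$ and
all other vertices have degree $\Delta$. A channel with $\nu$ vertices therefore has
$\Delta\nu/2-1$ edges, and fewer than $\nu$ of them belong to the two trees.

\section{Competitive Ratio}\label{sec:ratio}

This section proves our main result. All implied constants in it are absolute.

\begin{theorem}\label{thm:online}
For all $n\ge4$ and $\Delta\ge3$,
\[
  \gamma_\Delta\log n-O(\log\log n)\;\le\;\rho^{\mathrm{rand}}_\Delta(n)\;\le\;
  \rho_\Delta(n)\;\le\;\gamma_\Delta\log n+3 .
\]
More precisely, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item There is a deterministic strategy $H$, independent of $n$ and $\Delta$ and
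computable in polynomial time, such that every graph $G$ with $n$ vertices, $m$ edges
and maximum degree at most $\Delta$ satisfies
\[
  \cost(H,G)\le\tfrac12m\log n+5m\qquad\text{and}\qquad
  \cost(H,G)\le(\gamma_\Delta\log n+3)\opt(G).
\]
\item For every integer $b\ge0$ and every probability distribution over portfolios of
size $2^b$, there is a graph $G$ with at most $n$ vertices and maximum degree at most
$\Delta$ on which the expected cost is at least
$\bigl(\gamma_\Delta\log n-O(\log(b+\log n))\bigr)\opt(G)$.
\end{enumerate}
\end{theorem}

We first describe the strategy $H$. We then define the graphs for part~(b), bound their
optimum from above, and bound the cost of an arbitrary run from below. Finally we show
that no strategy can find the cheap runs.

\subsection{A Strategy That Halves Edge Sets}\label{sec:upper}

A \emph{tile} is a pair $\{A,B\}$ of nonempty closed sets that are equal or disjoint. Let
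$e(A,B)$ be the number of edges with one end in $A$ and the other in $B$. The strategy
$H$ maintains a family of tiles with two invariants.
\begin{enumerate}[label=(T\arabic*)]
\item Any two vertices, distinct or not, lie on opposite sides of exactly one tile.
\item For each tile $\{A,B\}$, the function $d_B$ is constant on every class in $A$, and
$d_A$ is constant on every class in $B$.
\end{enumerate}
It starts with the step $(V,V)$ and the single tile $\{V,V\}$. If both sides of every
tile are classes, then the partition is equitable. Otherwise $H$ picks a tile $\{A,B\}$
in which $A$ is not a class, and writes $A$ as a disjoint union of nonempty closed sets
$A_1,A_2$.
\begin{itemize}
\item If $A=B$, it performs the steps $(A_1,A_2)$ and $(A_2,A_1)$ and replaces the tile
by $\{A_1,A_1\}$, $\{A_1,A_2\}$ and $\{A_2,A_2\}$.
\item If $A\ne B$, it chooses the indices so that $e(A_1,B)\le e(A_2,B)$, performs the
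step $(A_1,B)$, and replaces the tile by $\{A_1,B\}$ and $\{A_2,B\}$.
\end{itemize}
Steps that would not be productive are skipped. The invariants are preserved because
$d_{A_1}+d_{A_2}=d_A$. The partial quotient graph shows whether a step is productive, and
by (T2) its labels determine $e(A_1,B)$ and $e(A_2,B)$. So $H$ is an online strategy.
The number of tiles grows in each round and is at most $n^2$, so $H$ runs in polynomial
time.

\begin{proof}[Proof of Theorem~\ref{thm:online}(a)]
The first step costs $2m$. A round with $A=B$ costs at most $2e(A_1,A_2)$. An edge leaves
the tiles with equal sides only once, so these rounds cost at most $2m$ in total. There
are fewer than $n$ productive steps, so the steps of cost at most $\theta=m/n$ cost at
most $m$ in total.

For the remaining steps we use the function
\[
  \Phi(x)=\tfrac x2\max\{0,\log(x/\theta)\},\qquad \Phi(0)=0 .
\]
It is nondecreasing, convex and superadditive. Hence the potential $\sum\Phi(e(A,B))$,
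summed over all tiles, never increases. Its initial value is $\frac12m\log n$. Consider a
round with $A\neq B$, and put $x=e(A_1,B)$ and $y=e(A_2,B)$. If $x>\theta$, then
$y>\theta$ as well, and the potential drops by
\[
  \frac x2\log\frac{x+y}x+\frac y2\log\frac{x+y}y\;\ge\;x .
\]
The inequality holds because the binary entropy of $p=x/(x+y)\le\frac12$ is at least
$2p$, by concavity. So the drop pays for the step.

Let $e_1,e_2,\dots$ be the numbers of edges between the unordered pairs of classes of
$\pi^\infty$, including pairs of equal classes. By superadditivity the final potential is
at least $\sum_i\Phi(e_i)$. Therefore
\begin{equation}\label{eq:upper}
  \cost(H,G)\le5m+\tfrac12m\log n-\sum_i\Phi(e_i).
\end{equation}
This proves the first bound. The argument works equally well from any initial partition.

For the second bound, fix an optimal run, which starts with $(V,V)$. Call a vertex $v$
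\emph{touched} if $v\in X$ and $d_C(v)>0$ for some later step $(C,X)$. Let $m_1$ be the
number of edges with two touched ends, and let $m_0=m-m_1$. At least $2m_1/\Delta$
vertices are touched, so
\begin{equation}\label{eq:optlower}
  \opt(G)\ge2m_0+(2+2/\Delta)\,m_1 .
\end{equation}
Untouched vertices of equal degree are never separated. So the untouched vertices of
positive degree lie in at most $\Delta$ classes of $\pi^\infty$. As $\pi^\infty$ is
equitable, each of these classes is adjacent to at most $\Delta$ classes. Thus the $m_0$
edges with an untouched end lie in at most $\Delta^2$ pairs of classes, and convexity
gives
\[
  \sum_i\Phi(e_i)\ge\Delta^2\,\Phi(m_0/\Delta^2)\ge
  \frac{m_0}2\log\frac{m_0\,n}{\Delta^2m}.
\]
Since $m_0\log(m/m_0)\le m$, inequality~\eqref{eq:upper} yields
$\cost(H,G)\le6m+\frac12m_1\log n+m_0\log\Delta$. Comparing with~\eqref{eq:optlower},
\[
  \frac{\cost(H,G)}{\opt(G)}\le3+\max\bigl\{\gamma_\Delta\log n,\ \tfrac12\log\Delta\bigr\}.
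\]
We are done unless $\gamma_\Delta\log n<\frac12\log\Delta$. In that case
$(\frac14-\gamma_\Delta)\log n=\gamma_\Delta\log n/\Delta<\frac12$, and the first bound
gives a ratio of at most $\frac14\log n+\frac52\le\gamma_\Delta\log n+3$.
\end{proof}

\subsection{Lock Graphs}\label{sec:locks}

A \emph{monotone circuit} has inputs and binary and-gates and or-gates, each gate with two
distinct predecessors. Inputs and gates are its \emph{nodes}. We write $f(I)$ for the
value of the circuit $f$ when exactly the inputs in $I$ are true. Note that
$f(\emptyset)=0$.

A lock graph is specified by integers $\Delta\ge3$ and $k\ge2$, a monotone circuit $f$
with inputs $[M]$ and $h$ nodes, and a set $J\subseteq[M]$ with $f(J)=1$. It contains one
\emph{lock} for each input. A lock has two binary trees, whose leaves are joined by
channels, and it works through $k$ levels. At level $l$ the leaves of the first tree are
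split by their $l$-th bit. The next level starts only after this split has been carried
through the channels to all parts of the second tree. When enough locks from $J$ have
finished, the circuit fires and splits all trees directly.

\textbf{The control graph.} We first build a graph $K$ with types. Let $\eps$ be the
empty word. The graph has a wire for every node of $f$, and $o$ denotes the wire of the
output node. An and-gate is realized by an And gadget. An or-gate is realized by two
unidirectional gadgets, one from each predecessor.

Each lock $g\in[M]$ has its own copy of the following objects. There are two complete
binary trees, with vertices $x_u$ and $y_u$ for the binary words $u$ of length at most
$k$. There is a \emph{start wire} $q^0_\eps$. For every $l\in[k]$ there is a
\emph{module} with wires $p^l_u$ and $q^l_u$ for $|u|<l$. The deepest of these are pairs
of siblings,
\[
  p^l_w=(x_{w0},x_{w1}),\qquad q^l_w=(y_{w0},y_{w1})\qquad\text{for }|w|=l-1,
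\]
and the others consist of new vertices. Module $l$ contains, for all $|u|<l-1$ and
$i\in\{0,1\}$,
\begin{enumerate}[label=(\roman*),nosep]
\item a link between $q^{l-1}_\eps$ and $p^l_\eps$, and a link between $p^l_u$ and
$p^l_{ui}$;
\item an And gadget with inputs $q^l_{u0},q^l_{u1}$ and output $q^l_u$;
\item a unidirectional gadget from $o$ to $q^l_\eps$, and one from $q^l_u$ to $q^l_{ui}$.
\end{enumerate}
Finally, a switch leads from $q^k_\eps$ to the wire of input $g$. It is live if and only
if $g\in J$.

Within a module, the wires $p^l_u,q^l_u$ have \emph{address} $u$, the wires $o$ and
$q^{l-1}_\eps$ have address $\eps$, and the new vertices of a gadget have the address of
its output.

The type of a tree vertex records its lock, its tree and its depth. Each vertex of a
start wire has a type of its own. For the new vertices of a module, the type records the
lock, the module, the length of the address, and the role of the vertex. The roles are:
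$p$-wire, $q$-wire, inner vertex in (ii), and $\alpha'$, $\alpha''$ or inner vertex in
(iii). In the circuit and the switches, each remaining wire and each quadruple of inner
vertices has its own type.

No vertex has more than two neighbors of one type. There are $T=O(k^2h)$ types and
$O(2^kh)$ vertices. Hence the subcubic graph $L$ obtained from $K$ has
$n_L=O(k^2h^22^k)$ vertices.

\textbf{Attaching the channels.} Let $r\ge1$ be minimal such that a channel has
$\nu\ge k^5h^3$ vertices. Then $\nu=O(\Delta k^5h^3)$. For every lock and every word $u$
of length $k$, we add to $L$ a channel with index $u$. Its layer $0$ is port $0$ of
$x_u$, and its layer $2r+1$ is port $0$ of $y_u$. The result is the \emph{lock graph} $G$.
It is uncolored, has maximum degree $\Delta$, and contains $L$ as an induced subgraph.
Let $U=2^k\nu$ be the number of channel vertices in one lock. Since $\log n_L=O(kh)$,
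\begin{equation}\label{eq:size}
  |V(G)|\le2^k(kh\Delta)^{O(1)}\qquad\text{and}\qquad k\,n_L\log n_L=O(U/k).
\end{equation}

\subsection{A Fast Run for Every Lock Graph}

\begin{lemma}\label{lem:fast}
If $I\subseteq J$ and $f(I)=1$, then
\[
  \opt(G)\le(\Delta+1)MU+\tfrac14k\Delta U\,|I|+O(U/k).
\]
Moreover, every end of a channel is a singleton class of $\pi^\infty$.
\end{lemma}

\begin{proof}
We first consider an arbitrary equitable partition of $K$ that refines the types. Call a
type of wires \emph{lit} if the 1-vertices of these wires form a closed set. Start wires
count as lit, since their 1-vertices have types of their own.

By (F2), being lit passes from the inputs of a gadget to its output. For a link, take the
neighbors of the 1-vertices in the target type. For a live switch, do this twice. For an
And gadget, take the inner vertices with exactly one neighbor among the 1-vertices of the
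inputs; their neighbors in the output type are its 1-vertices. Unidirectional gadgets are
composed of links and an And gadget.

Let $X_{g,l}$ be the set of leaves $x_u$ of lock $g$ for which the $l$-th bit of $u$ is
$1$, and define $Y_{g,l}$ likewise. Moving up and down the trees with (F2), we see that
$X_{g,l}$ is closed if and only if the type of the deepest wires $p^l_w$ is lit. The same
holds for $Y_{g,l}$ and the wires $q^l_w$. This has two consequences.
\begin{enumerate}[label=(\Alph*)]
\item If $l=1$ or $Y_{g,l-1}$ is closed, then $X_{g,l}$ is closed. This follows from the
gadgets (ii) of module $l-1$ and the links (i) of module $l$.
\item If $Y_{g,k}$ is closed for all $g\in I$, then all leaves $x_u$ and $y_u$ of all
locks are singletons. Indeed, the inputs in $I$ are lit through live switches, so $o$ is
lit. The gadgets (iii) then make every $Y_{g,l}$ closed, and by (A) so is every $X_{g,l}$.
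\end{enumerate}

We now describe the run on $G$. It starts with $(V,V)$, at cost at most
$\Delta MU+3n_L$. The set $Z$ of vertices of degree at most two is now closed, and $V(L)$
consists of $Z$ and its neighbors. So the step $(Z,V)$, of cost at most $2n_L$, makes
$V(L)$ closed.

From now on we can \emph{saturate} $L$, that is, apply the strategy $H$ to the induced
subgraph $L$ with its current partition. By~\eqref{eq:upper} this costs
$O(n_L\log n_L)$. By Lemma~\ref{lem:lift}, the partition of $L$ is afterwards the lift of
an equitable partition of $K$, to which (A) and (B) apply.

Saturate $L$, and then do the following for $l=1,\dots,k$. For each $g\in I$, let $Q_i$ be
the union of the layers $i$ of the $2^{k-1}$ channels that start at $X_{g,l}$. By (A) the
set $Q_0$ is closed. The steps
\begin{equation}\label{eq:send}
  (Q_0,V\setminus V(L)),\quad(Q_1,V\setminus Q_0),\quad\dots,\quad
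  (Q_{2r},V\setminus Q_{2r-1})
\end{equation}
make $Q_1,\dots,Q_{2r+1}$ closed in turn. They pay once for each edge of these channels,
which is less than $\Delta U/4$. Having done this for all $g\in I$, saturate $L$ again.
Now $Y_{g,l}$ is closed for all $g\in I$.

After level $k$, every end of a channel is a singleton by (B). Starting from each end
separately, we perform the first $r$ steps of the pattern~\eqref{eq:send}. This pays once
for each tree edge of the channels, which is less than $MU$ in total. It makes every layer
of every channel closed and leaves the partition of $L$ unchanged.

The layers of the channels together with the singletons of $L$ form an equitable
partition of $G$. By (F1) no layer is ever split, so every layer is now a class. By (F3)
the current partition is equitable. The $k+1$ saturations cost $O(U/k)$
by~\eqref{eq:size}, and the bound follows.
\end{proof}

\subsection{Every Run Finishes Many Locks}\label{sec:envelope}

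To bound an arbitrary run from below, we accompany it by a finer partition that is
equitable except at a few places inside the channels.

The \emph{state} of a lock is a level $l\in[k]$ together with a function
$\varphi\colon\{0,1\}^{l-1}\to\{0,\dots,2r+1\}$. For a word $w$ of length $l-1$, the
\emph{block} $w$ consists of the channels of the lock whose index starts with $w$. Its two
\emph{halves} are given by the prefixes $w0$ and $w1$. The block is \emph{passed} if
$\varphi(w)=2r+1$. We allow all blocks to be passed only if $l=k$, and then call the lock
\emph{finished}. Given states for all locks, let $F$ be the set of finished locks. The
states are \emph{admissible} if $f(F\cap J)=0$.

Consider a lock at level $l$. Its \emph{$x$-side} consists of the first tree and the
$p$-wires, and the rest is its \emph{$y$-side}. On the $x$-side, the \emph{visible prefix}
of a word $u$ consists of its first $\min\{|u|,l\}$ bits. The same holds on the $y$-side,
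with one exception: if $u$ extends an unpassed block $w$, then its visible prefix is $w$.

For admissible states we define a partition of $K$ by three rules.
\begin{enumerate}[label=(E\arabic*)]
\item The vertices $x_u$ and $y_u$ are classified by their type and the visible prefix of
$u$.
\item In a lock at level $l$, the vertices of the modules above $l$ are classified by
their type and the visible prefix of their address.
\item In a lock at level $l$, the wires $q^{j}_u$ with $j<l$ and $p^{j}_u$ with $j\le l$
are on. The wire $q^l_u$ is on if all blocks extending $u$ are passed, and off otherwise.
The wire of a node of $f$ is on if the node is true on input $F\cap J$, and off otherwise.
The gadgets of the modules up to $l$, the switches and the gadgets of the circuit carry
their induced partitions.
\end{enumerate}
The rules agree where they overlap. For the pairs of siblings this follows from the
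definition of visible prefixes. The wire $o$ is off by admissibility, and $q^l_\eps$ is off
if $l<k$. Note also that $q^k_\eps$ is on if the lock is finished, and off otherwise.

The \emph{envelope} is the partition of $G$ that lifts this partition to $L$ and treats the
channels as follows.
\begin{enumerate}[label=(E\arabic*),resume]
\item For $i\le\varphi(w)$, layer $i$ of each half of block $w$ is a class. For
$i>\varphi(w)$, layer $i$ of the whole block is a class.
\end{enumerate}
On the ends of the channels this agrees with (E1). For an unpassed block $w$, we call its
layer $\varphi(w)+1$ a \emph{critical} class.

\begin{lemma}\label{lem:envelope}
Let $C$ be closed in the envelope. Then $d_C$ is constant on every class that is not
critical, and on each half of a critical class. It is constant on the whole critical class
of block $w$ if $C$ avoids layer $\varphi(w)$ of that block.
\end{lemma}

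\begin{proof}
We first show that the partition of $K$ is equitable, using (F3). Each gadget mentioned in
(E3) satisfies the hypothesis of Lemma~\ref{lem:gadgets}. Indeed, linked wires have the
same state. The output of an And gadget in (ii) or in the circuit is on exactly if both
inputs are. The output of a unidirectional gadget is on whenever its input is. The wire of
input $g$ is on exactly if $g$ is finished and its switch is live.

It remains to consider a tree, where $x_u$ and $y_u$ have address $u$, or a module above
the current level. In such a subgraph, a vertex with address $u$ has neighbors only at
$u$, at the parent of $u$ and at the two children of $u$. Its number of neighbors of a
given type at each of these addresses depends only on the two types. If $u\ne\eps$, all
neighbors lie on the same side as the vertex.

Take two vertices of one class, with addresses $u$ and $u'$. If $u=u'$, they have equally
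many neighbors of each type at each address, and hence in each class. If $u\ne u'$, their
common visible prefix $z$ is a proper prefix of both. Then every word that starts with $z$
has visible prefix $z$. This includes $u$, $u'$, their parents and their children. So all
neighbors of a given type of the two vertices lie in one class, and the counts agree
again.

By Lemma~\ref{lem:lift} the envelope is equitable on $L$. As for the channel edges, a
vertex in layer $i$ has a fixed number of neighbors in each of the layers $i\pm1$, all of
them in its own channel. So two vertices of one class can differ only if they lie in
different halves of a block and an adjacent layer is divided into halves. By (E4) this
happens only between layers $\varphi(w)+1$ and $\varphi(w)$.
\end{proof}

We now \emph{track} a run on $G$. Initially every lock is at level $1$ with
$\varphi=0$. A step $(C,X)$ \emph{advances} an unpassed block $w$ if $X$ contains its
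critical class and $C$ contains layer $\varphi(w)$ of at least one of its halves. After
the step we increase $\varphi(w)$ by one for every advanced block. If all blocks of a lock
at a level $l<k$ are now passed, the lock moves to level $l+1$ with $\varphi=0$. The
tracking \emph{stops} as soon as $f(F\cap J)=1$.

\begin{lemma}\label{lem:slow}
Until the tracking stops, the envelope refines the partition of the run. The tracking
stops in every run, and if $F$ is the set of finished locks at that time, then the run
costs at least
\[
  \tfrac14k\Delta U\,|F|\,(1-1/\nu).
\]
\end{lemma}

\begin{proof}
The first claim holds initially. Suppose that it holds before a step $(C,X)$ after which
the tracking has not stopped. Then $C$ and $X$ are closed in the old envelope.

The new envelope refines the old one. Indeed, visible prefixes and the values of $\varphi$
within a level only grow, and wires are only turned on. When a lock changes its level, its
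new blocks are the old halves, and in the module that passes from (E2) to (E3) each new
class has a single type and a single address. The new envelope also separates the halves of
the critical class of every advanced block. By Lemma~\ref{lem:envelope}, $d_C$ is constant
on every class of the new envelope inside $X$. This proves the first claim.

In admissible states some lock is unfinished, because $f(J)=1$. It has an unpassed block,
whose last layer is a class of the envelope with at least two ends of channels. By
Lemma~\ref{lem:fast}, the run has then not reached $\pi^\infty$. So the tracking must stop.

A step that advances block $w$ at level $l$ pays for all edges between layers $\varphi(w)$
and $\varphi(w)+1$ in $2^{k-l}$ channels. Different blocks advanced by the same step
account for different edges. In a finished lock, each of the $2^{l-1}$ blocks of each level
$l$ has been advanced through all layers. The lock thus accounts for a cost of at least
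$k2^{k-1}(\Delta\nu/2-1)\ge\frac14k\Delta U(1-1/\nu)$.
\end{proof}

\subsection{A Slow Lock Graph for Every Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:online}(b)]
We may assume that $\Delta\le\max\{3,\log n\}$. Otherwise we replace $\Delta$ by
$\max\{3,\lfloor\log n\rfloor\}$, which decreases $\gamma_\Delta\log n$ by at most $\frac14$.

Let $k\ge2$, $a=k(k+b)$ and $M=k^2a$. Let $f$ be true if and only if at least $a$ of its $M$
inputs are true. Counting the true inputs one at a time gives a monotone circuit with
$h=O(M^2)$ nodes. For each $J\subseteq[M]$ of size $a$, let $G_J$ be the corresponding lock
graph. These graphs have the same vertex set and differ only in their switches. By
Lemma~\ref{lem:fast} with $I=J$,
\begin{equation}\label{eq:yes}
  \opt(G_J)\le(\Delta+1)MU\,(1+O(1/k)).
\end{equation}

Fix an informed strategy and track its run on $G_J$. The tracking stops when $J\subseteq F$.
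List the locks in the order in which they finish, breaking ties by index. Let
$R(J)\subseteq\{1,\dots,|F|\}$ be the set of the $a$ places in this list that are occupied by
$J$. We claim that the map $R$ is injective.

Let $J\ne J'$. Suppose that the runs on $G_J$ and $G_{J'}$ have so far produced the same
steps, colorings and states, and that no lock in $J\mathbin{\triangle}J'$ is finished. Then
neither tracking has stopped, and the two envelopes coincide. The graphs differ only in
switches whose wires are both off. By Lemma~\ref{lem:gadgets}, which carries over to the
ports, the numbers $d_C(v)$ agree in the two graphs for every vertex $v$ and every set $C$
closed in the envelope. By Lemma~\ref{lem:slow} this covers all classes of the current
coloring. So the strategy sees the same information in both runs and takes the same step,
with the same outcome and the same advanced blocks.

It follows that the two lists agree up to and including the first step that finishes a lock
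in $J\mathbin{\triangle}J'$. The place of this lock belongs to exactly one of $R(J)$ and
$R(J')$. This proves the claim.

Now choose $J$ uniformly at random. By the claim,
\[
  \Pr\bigl[\,|F|\le M-M/k\,\bigr]\le\binom{M-M/k}{a}\Big/\binom Ma\le(1-1/k)^a\le e^{-k-b}.
\]
So with probability at least $1-e^{-k}$, every member of a given portfolio of size $2^b$ has
$|F|>(1-1/k)M$. By Lemma~\ref{lem:slow} the expected cost of the portfolio is at least
$\frac14k\Delta MU(1-O(1/k))$. This remains true after averaging over a distribution of
portfolios. Hence some fixed $J$ attains this expected cost, and by~\eqref{eq:yes} the ratio
on $G_J$ is at least $\gamma_\Delta k-O(1)$.

By~\eqref{eq:size}, for a suitable absolute constant $c$ the choice
$k=\lfloor\log n-c\log(b+\log n)\rfloor$ gives $|V(G_J)|\le n$. If this value is less than
$2$, the statement is trivial.
\end{proof}

One could also charge an edge inside $C\cap X$ only once. The step $(V,V)$ then costs $m$,
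while inequality~\eqref{eq:upper} and Lemma~\ref{lem:slow} remain valid. With that
convention, the same proofs give the ratio $\frac12\log n+O(\log\log n)$ for graphs of
unbounded degree.

\section{Approximation Hardness}

We turn to algorithms that may inspect the whole graph. The following is the refinement
worklist problem of~\cite{ASW}, restricted to uncolored inputs.

\begin{problem*}
Given a graph $G$, compute a run of minimum cost.
\end{problem*}

By Theorem~\ref{thm:online}(a), the problem can be approximated in polynomial time within
$\gamma_\Delta\log n+3$. The leading constant cannot be improved.

\begin{theorem}\label{thm:offline}
For every fixed $\Delta\ge3$ and $\delta>0$, it is $\mathsf{NP}$-hard to approximate
$\opt(G)$ within a factor $(\gamma_\Delta-\delta)\log n$ on uncolored graphs with $n$
vertices and maximum degree at most $\Delta$. Without a degree bound, it is
$\mathsf{NP}$-hard to approximate $\opt(G)$ within $(\frac14-\delta)\log n$.
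\end{theorem}

We use the hardness of set cover in the following form~\cite{RS}; see also~\cite{DS}. Consider
set systems with $N$ sets and elements in total, in which every element is covered, together
with an integer $1\le a\le N$. For some constant $c>0$ it is $\mathsf{NP}$-hard to distinguish
\emph{yes-instances}, which have a cover of size at most $a$, from \emph{no-instances}, in
which every cover has size at least $ca\log N$.

For a monotone circuit $f$ let $\wt(f)=\min\{|I|:f(I)=1\}$. A large gap in $\wt(f)$ is not
enough for our purpose: a no-instance must force almost \emph{all} locks to finish. We achieve
this by composing a circuit with itself, as in~\cite{ABMP}, and then hashing its inputs. The
collision count below is the one familiar from the leftover hash lemma~\cite{ILL}.

\begin{lemma}\label{lem:dense}
From a set cover instance one can compute in polynomial time a monotone circuit $f$ with $M$
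inputs such that $\wt(f)\le M/\log^2N$ for yes-instances and $\wt(f)\ge M(1-O(1/\log N))$ for
no-instances.
\end{lemma}

\begin{proof}
Take one input per set, and form the conjunction, over all elements, of the disjunction of the
sets containing the element. The weight of this circuit is the size of a minimum cover.
Substituting disjoint copies of one circuit for the inputs of another multiplies the weights.
Doing so twice gives a circuit $f_1$ of polynomial size with inputs $[P]$. With $A=a^3$, we have
$\wt(f_1)\le A$ for yes-instances and $\wt(f_1)\ge A(c\log N)^3$ for no-instances.

Let $Q=A\lceil\log N\rceil^2$. We need a family $\mathcal H$ of maps from $[P]$ to a set of size
$Q$ such that any two distinct points collide under at most a $1/Q$ fraction of the maps. For a
prime $p>\max\{P,Q\}$, the maps $i\mapsto((si+t)\bmod p)\bmod Q$ with $1\le s<p$ and $0\le t<p$
form such a family~\cite{CW}. We choose $p$ of polynomial size.

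The circuit $f$ has an input $(\eta,j)$ for every $\eta\in\mathcal H$ and $0\le j<Q$, so
$M=|\mathcal H|\,Q$. It is obtained from $f_1$ by replacing input $i$ with the conjunction of
the inputs $(\eta,\eta(i))$ over all $\eta\in\mathcal H$. Thus
\[
  \wt(f)=\min_{I:\,f_1(I)=1}\ \sum_{\eta\in\mathcal H}|\eta(I)| .
\]
For a yes-instance this is at most $|\mathcal H|A\le M/\log^2N$.

For any nonempty $I$, there are at most $|\mathcal H|\,(|I|+|I|^2/Q)$ triples $(\eta,i,i')$ with
$i,i'\in I$ and $\eta(i)=\eta(i')$. The Cauchy-Schwarz inequality gives
\[
  \sum_{\eta\in\mathcal H}|\eta(I)|\ge
  \frac{(|\mathcal H|\,|I|)^2}{|\mathcal H|\,(|I|+|I|^2/Q)}=\frac M{1+Q/|I|}.
\]
For a no-instance, $f_1(I)=1$ implies $Q/|I|=O(1/\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $f$ be the circuit of Lemma~\ref{lem:dense}. Let $G$ be the lock graph for $f$ with $J=[M]$
and $k=\lceil\kappa\log N\rceil$, where $\kappa$ is a constant chosen below. By~\eqref{eq:size},
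$G$ can be constructed in polynomial time.

For a yes-instance we have $k\wt(f)=o(M)$ as $N\to\infty$, so Lemma~\ref{lem:fast} gives
\[
  \opt(G)\le(1+o(1))\,(\Delta+1)MU .
\]
For a no-instance, the tracking of any run stops with $f(F)=1$ and hence with
$|F|\ge(1-o(1))M$. Lemma~\ref{lem:slow} gives
\[
  \opt(G)\ge(1-o(1))\,\tfrac14k\Delta MU .
\]
The gap between the two cases is $(\gamma_\Delta-o(1))k$.

Again by~\eqref{eq:size}, for large $N$ we have $\log n\le k+c'\log N\le(1+c'/\kappa)k$, where
$c'$ does not depend on $\kappa$. For a sufficiently large $\kappa$ the gap therefore exceeds
$(\gamma_\Delta-\delta)\log n$. The second statement follows because
$\gamma_\Delta\to\frac14$ as $\Delta\to\infty$.
\end{proof}

\appendix

\section{Graphs with an Initial Coloring}\label{app:colored}

The bound $\cost(H,G)\le\frac12m\log n+5m$ holds from every initial coloring. However, the
optimum may then be far below $m$, and the competitive ratio changes drastically.

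\begin{proposition}
If runs may start from an arbitrary coloring that is not equitable, then the optimal competitive
ratio on graphs with at most $n$ vertices is $\Theta(n^2)$, for deterministic and for randomized
strategies.
\end{proposition}

\begin{proof}
A step of cost $c$ increases the number of classes by at most $c$. So a strategy that takes only
productive steps takes at most $\opt$ of them, each of cost at most $2m<n^2$.

For the lower bound, take three color classes $V_1,V_2,V_3$ of size $s=\lfloor n/3\rfloor\ge3$,
with vertices $v_i\in V_i$ that form a triangle. Choose a pair $\{i,j\}$ uniformly at random. Join
$V_i$ and $V_j$ completely, and then delete a perfect matching between $V_i\setminus\{v_i\}$ and
$V_j\setminus\{v_j\}$. If $l$ is the third index, the steps $(V_l,V_i\cup V_j)$ and $(V_i,V_l)$
separate $v_1,v_2,v_3$ from their classes. They yield an equitable partition at cost $3$.

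Every class is independent, and $v_t$ has more neighbors in each other class than the remaining
vertices of $V_t$ have. Hence, for a closed set $C$, the function $d_C$ is constant on $V_t$ if and
only if $C\subseteq V_t$, and then it is zero. So the partial quotient graph does not depend on
$\{i,j\}$, and neither does the first productive step of a strategy. This step pays for all edges
between some pair of classes. With probability at least $\frac13$ it pays for the pair $V_i,V_j$,
and then it costs at least $s(s-1)$.
\end{proof}

\end{document}
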